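\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Al}[1]{A_{#1}^{\mathrm{lin}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[No $A_2$ theorem for the disc multiplier]{Parabolic remodeling and failure of the $A_2$ theorem for the disc multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
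The partial sums of a Fourier series in one variable have norm at most $C[w]_{A_2}$ in $L^2(w)$. In several variables, the spherical partial sums can be uniformly bounded in $L^2(w)$ only if $w$ satisfies the $A_2$ condition uniformly on all lines. One can ask which power of the corresponding characteristic controls their norm.

We show that no power does. For every large $Q$ we construct a weight whose $A_2$ characteristic, and even $A_1$ characteristic, is at most $Q$ on every line, while the norm of the disc multiplier in $L^2(w)$ is at least $\exp(cQ/\log Q)$. The same holds for every set with a curved piece of boundary, in any dimension $n\ge2$. In particular, a semialgebraic set admits an estimate polynomial in the characteristic if and only if it is polyhedral.

The construction is a parabolic version of the remodeling of J.~Bourgain and F.~Nazarov, applied to a solution of the Schr\"odinger equation with four frequencies.
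\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{itemize}
\item[$e(s)$] the exponential $e^{2\pi i s}$;
\item[$\T$] the circle $\R/\Z$; functions on $\T^d$ are regarded as periodic functions on $\R^d$;
\item[$\B$] the unit ball in $\R^n$;
\item[$S_\Omega$] the Fourier multiplier with symbol $\1_\Omega$;
\item[$\ell$] a closed segment $[z_0,z_1]$, possibly a single point;
\item[$\La F\Ra_\ell$] the average $\int_0^1F(z_0+s(z_1-z_0))\,ds$;
\item[$|\ell|_x$] the length of the projection of a segment $\ell$ in the $(x,t)$-plane to the $x$-axis; $|\ell|_t$ is defined similarly, and $|\ell|:=\max(|\ell|_x,|\ell|_t)$;
\item[$\overline F$] the horizontal mean $\overline F(t):=\int_0^1F(x,t)\,dx$ of a real function $F$ on $\T^2$.
\end{itemize}

Functions of $t$ are also treated as functions of $(x,t)$. The constants $c$, $C$, and those implicit in the symbols $\lesssim$ and $\gtrsim$, are absolute unless stated otherwise.

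\section{Introduction}

This paper is about quantitative weighted estimates for Fourier partial sums in several variables. In one variable the partial sums are expressed through the Hilbert transform $H$. By the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW}, they are uniformly bounded in $L^2(w)$ exactly when
\[
[w]_{A_2}:=\sup_I\La w\Ra_I\La w^{-1}\Ra_I<\infty,
\]
where $I$ runs over all intervals.

In $\R^n$, $n\ge2$, the spherical partial sums are the dilates $S_{R\B}$ of the ball multiplier, called the disc multiplier if $n=2$. C.~Fefferman \cite{Fef} proved that $S_\B$ is unbounded in $L^p$ for $p\neq2$, so the natural setting for a weighted theory is $L^2(w)$.

\begin{rem*}
We are concerned with the size of the norms. So a \emph{weight} will always mean a continuous function that is bounded above and below by positive constants. For such a weight every $S_\Omega$ is bounded in $L^2(w)$, and the restrictions of $w$ to lines are well defined.
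\end{rem*}

\subsection{The $A_2$ condition on lines}
A large ball looks like a half-space, and the multiplier of a half-space is essentially a Hilbert transform along parallel lines. This leads to the characteristics
\[
[w]_{\Al2}:=\sup_\ell\La w\Ra_\ell\La w^{-1}\Ra_\ell,\qquad
[w]_{\Al1}:=\sup_\ell\frac{\La w\Ra_\ell}{\min_\ell w},
\]
where $\ell$ runs over all segments in all directions. Clearly $[w]_{\Al2}\le[w]_{\Al1}$. The classical limiting argument from \cite{Fef}, recalled in the Appendix, gives
\begin{equation}\label{e:necessary}
[w]_{\Al2}^{1/2}\lesssim\sup_{R>0}\|S_{R\B}\|_{L^2(w)} .
\end{equation}
Thus $\Al2$ is the Muckenhoupt condition that belongs to the ball multiplier.

Most of what is known in the converse direction concerns radial weights. I.~Hirschman \cite{Hir} treated the weights $|x|^\alpha$, $|\alpha|<1$, and general radial weights were studied in \cite{CRS} and \cite{DMOS}. The broader question of whether averages along lines control the ball multiplier in weighted $L^2$ was raised by E.~Stein \cite{Ste}.

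\subsection{Quantitative estimates}
For the Hilbert transform, S.~Petermichl \cite{Pet} proved that $\|H\|_{L^2(w)}\lesssim[w]_{A_2}$. T.~Hyt\"onen \cite{Hyt} extended this ``$A_2$ theorem'' to all Calder\'on--Zygmund operators. S.~Kakaroumpas and S.~Treil \cite{KT} showed that the exponent $1$ cannot be lowered by passing to the larger Poisson characteristic.

In other settings the exponent can be different. It equals $3/2$ for matrix weights \cite{DPTV}, and it is at most $2$ for rough homogeneous singular integrals \cite{HRT}. For a convex polytope with $m$ facets, Petermichl's theorem and Fubini's theorem give the bound $(C[w]_{\Al2})^m$. In all these cases some power of the characteristic suffices, and one would like to know the power for the ball.

\subsection{Main results}
Our main result says that there is no such power.

\begin{thm}\label{t:main}
There are absolute constants $c,Q_0>0$ such that for all $n\ge2$ and $Q\ge Q_0$ there exists a weight $w$ on $\R^n$ with
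\[
[w]_{\Al2}\le[w]_{\Al1}\le Q,\qquad \|S_\B\|_{L^2(w)}\ge\exp\Bigl(\frac{cQ}{\log Q}\Bigr).
\]
The same is true on $\T^n$, with $S_\B$ replaced by a spherical partial sum operator of a suitable radius.
\end{thm}

The theorem survives further enlargements of the characteristic. If $E\subset\R^n$ is a convex body and $y\in E$, then integration in polar coordinates centered at $y$ gives
\[
|E|^{-1}\int_Ew\le n[w]_{\Al1}w(y).
\]
So our weights have $A_1$ and $A_2$ characteristics at most $nQ$ over all convex bodies, and in particular over all rectangles. Their Poisson $A_2$ characteristic on every line is $O(Q^2)$, since it is dominated by the squared norm of the Hilbert transform, see \cite[Section 1.2]{KT}.

\subsubsection{Other sets}
Only one boundary point of the ball is used in the proof. We say that a measurable set $\Omega\subset\R^n$ has a \emph{curved point} if near some point it coincides, up to a null set, with $\{\xi_n>\varphi(\xi')\}$. Here $(\xi',\xi_n)$ are orthonormal coordinates centered at that point, $\varphi\in C^2$, $\varphi(0)=0$, $\nabla\varphi(0)=0$, and the Hessian of $\varphi$ at $0$ is not the zero matrix. Paraboloids, circular cylinders and circular cones are examples.

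\begin{thm}\label{t:curved}
The statement of Theorem \ref{t:main} about $\R^n$ holds, with the same constants, for $S_\Omega$ in place of $S_\B$ whenever $\Omega$ has a curved point.
\end{thm}

Call a set \emph{polyhedral} if, up to a null set, it is a union of cells cut out by finitely many hyperplanes.

\begin{cor}\label{c:dichotomy}
Let $\Omega\subset\R^n$, $n\ge2$, be semialgebraic. There exist $C_\Omega,s<\infty$ such that $\|S_\Omega\|_{L^2(w)}\le C_\Omega[w]_{\Al2}^s$ for all weights $w$ if and only if $\Omega$ is polyhedral.
\end{cor}

\subsubsection{Polygons with many sides}
Cutting a convex $m$-gon into triangles, we see that its multiplier has norm $O(m[w]_{\Al2}^3)$ in $L^2(w)$. In unweighted $L^p$, $4/3\le p\le4$, the regular $m$-gon costs only a power of $\log m$, by a theorem of A.~C\'ordoba \cite{Cor}. For weighted estimates over all convex $m$-gons, a power of $m$ is unavoidable, whatever power of the characteristic is allowed.

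\begin{prop}\label{p:polygon}
For every $m\ge18$ there exist a convex polygon $\Omega\subset\R^2$ with at most $m$ sides and a weight $w$ such that
\[
[w]_{\Al1}\lesssim\log m\,\log\log m,\qquad \|S_\Omega\|_{L^2(w)}\gtrsim m^{1/30}.
\]
\end{prop}

\subsubsection{What is not proved}
We do not settle the qualitative question, namely whether $\|S_\B\|_{L^2(w)}$ is bounded by \emph{some} function of $[w]_{\Al2}$. Theorem \ref{t:main} shows that such a function, if it exists, grows at least almost exponentially. Also, our weights are not ``smooth'' in the sense of \cite{KT}. We do not know whether a polynomial bound holds for weights whose doubling constants on lines are close to $2$.

\subsection{Related counterexamples}
The closest earlier results concern Stein's conjecture and the Mizohata--Takeuchi conjecture, which bound weighted norms of the Fourier extension operator by line integrals of the weight. H.~Cairo \cite{Cai} disproved them with a logarithmic loss. A power loss for the sphere and the paraboloid was obtained in \cite{CGKOZZ}, by realizing tensor powers of a fixed example in number fields. J.~Bennett, V.~Kova\v{c}, S.~Nakamura and I.~Oliveira \cite{BKNO} introduced periodic versions of the conjectures, and found counterexamples with weights of the form $|u|^2$, where $u$ solves the Schr\"odinger equation.

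Our initial example is of the type considered in \cite{BKNO}, and, as in \cite{CGKOZZ}, we amplify a fixed gain by taking products. The new difficulty is that a Muckenhoupt characteristic involves \emph{all} segments, and not only the longest ones. We need $k$ factors to give a gain exponential in $k$, while the characteristic grows only almost linearly.

\subsection{Plan of the paper}
We work mostly on $\T^2$, with trigonometric polynomials whose frequencies lie on the parabola. Section \ref{s:prelim} collects the elementary tools. In Section \ref{s:seed} we give such a polynomial with four frequencies, together with a weight that it ``sees'' slightly better than any line does.

In Section \ref{s:remodel} we multiply these small gains. We use the idea of remodeling, due to J.~Bourgain \cite{Bou} and developed in \cite{Naz} and \cite{KT}: the example built so far is replaced by a rapidly oscillating copy, and the copy is combined with one more slow factor. In order to stay on the parabola we have to rescale parabolically. The fast frequencies then carry the slow factor along with different velocities, so the two gains multiply only on a small set of times. After $k$ steps this set has measure at least $e^{-Ck\log k}$. A weight with $A_1$ characteristic $O(k\log k)$ can have almost all of its mass there, and this is the source of the rate in Theorem \ref{t:main}.

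Section \ref{s:parabola} turns the result into a lower bound for a periodic model of the multiplier. In Section \ref{s:ball} we transfer it to balls, curved sets and polygons. The Appendix (Section \ref{s:appendix}) contains the proofs of \eqref{e:necessary} and of Corollary \ref{c:dichotomy}.

\section{Preliminaries}\label{s:prelim}

\subsection{Averages over segments}
For any affine map $\Lambda$ we have $\La F\circ\Lambda\Ra_\ell=\La F\Ra_{\Lambda\ell}$. Therefore
\begin{equation}\label{e:affine}
[w\circ\Lambda]_{\Al1}\le[w]_{\Al1},
\end{equation}
also when $\Lambda$ acts between spaces of different dimensions.

If one of the quantities $|\ell|_x$, $|\ell|_t$, $|\ell|$ is at least $\rho$, then $\ell$ can be cut into equal pieces for which the same quantity lies in $[\rho,2\rho]$. We will combine this with the following way of ``freezing'' a slowly varying factor.

\begin{lm}\label{l:freeze}
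Let $\ell$ be cut into equal pieces $\ell_j$, and let $\Phi,F,G\ge0$ be continuous. Suppose that $\max_{\ell_j}\Phi\le(1+\eta)\min_{\ell_j}\Phi$ and $\La F\Ra_{\ell_j}\le\La G\Ra_{\ell_j}$ for all $j$. Then $\La\Phi F\Ra_\ell\le(1+\eta)\La\Phi G\Ra_\ell$.
\end{lm}

\begin{proof}
We have $\La\Phi F\Ra_{\ell_j}\le(\max_{\ell_j}\Phi)\La G\Ra_{\ell_j}\le(1+\eta)\La\Phi G\Ra_{\ell_j}$. Now average over $j$.
\end{proof}

Long and almost horizontal segments see only the horizontal mean.

\begin{lm}\label{l:flat}
Let $F$ be a weight on $\T^2$ and let $\eta>0$. There is $T=T(F,\eta)\ge2$ such that $\La F\Ra_\ell\le(1+\eta)\La\overline F\Ra_\ell$ whenever $|\ell|_x\ge T$ and $|\ell|_x\ge T|\ell|_t$.
\end{lm}

\begin{proof}
Let $m\neq0$ and $l$ be integers, and let $T>|l|$. Along such a segment the phase $mx+lt$ changes by at least $T-|l|$. So $\La e(mx+lt)\Ra_\ell\to0$ as $T\to\infty$, uniformly in $\ell$. The function $F-\overline F$ is a uniform limit of linear combinations of these exponentials, so $\La F-\overline F\Ra_\ell\to0$ uniformly as well. It remains to recall that $\overline F$ is bounded below.
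\end{proof}

\subsection{Fast variables}
For every continuous function $F$ on $\T^5$,
\begin{equation}\label{e:fast}
\lim_{N\to\infty}\int_{\T^2}F(x,t,Nt,Nx,N^2t)\,dx\,dt=\int_{\T^5}F,
\end{equation}
where $N$ runs over the positive integers. Indeed, for a nontrivial character the integral on the left vanishes for all large $N$, and the general case follows by uniform approximation.

\subsection{$A_1$ weights concentrated on a small set}
The next lemma is an application of the algorithm of J.~L.~Rubio de Francia \cite{RdF}.

\begin{lm}\label{l:K}
There is an absolute constant $C_1\ge1$ with the following property. If $L\ge2$ and $E\subset\T$ is measurable with $|E|\ge e^{-L}$, then there is a weight $K$ on $\T$ such that
\[
\int_\T K=1,\qquad\int_EK\ge0.99,\qquad[K]_{A_1}\le C_1L .
\]
\end{lm}

\begin{proof}
Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\R$, acting on periodic functions. Put $q=L/(L-1)$. The norm of $M$ in $L^q(\T)$ is at most $C_0L$, with an absolute constant $C_0\ge1$. The function $f=\1_E/|E|$ satisfies $\|f\|_q=|E|^{-1/L}\le e$. Set
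\[
K_0=\sum_{j\ge0}B^{-j}M^jf,\qquad B=1000\,C_0L .
\]
Then $MK_0\le BK_0$ and $K_0\ge B^{-1}Mf\ge B^{-1}$. Also
\[
\|K_0-f\|_1\le\|K_0-f\|_q\le e/999<0.003,
\]
so $\int_EK_0>0.99\int_\T K_0$.

Convolution with a continuous probability density preserves the inequalities $MK_0\le BK_0$ and $K_0\ge B^{-1}$, and makes the function continuous. If the density is concentrated close enough to $0$, the strict inequality between the integrals is preserved too. Normalizing the convolution, we get $K$.
\end{proof}

\subsection{Waves and their energy}
Let $\Gamma\subset\Z$ be finite. A \emph{wave} with frequencies in $\Gamma$ is a function
\[
u(x,t)=\sum_{\gamma\in\Gamma}d_\gamma\, e(\gamma x+\gamma^2t).
\]
Note that $\int_0^1|u(x,t)|^2dx=\sum|d_\gamma|^2$ for every $t$. For a weight $w$ on $\T^2$, the expression $q_w(d)=\int_{\T^2}|u|^2w$ is a nonnegative Hermitian form in $d=(d_\gamma)$. We call its largest eigenvalue the \emph{energy}, and denote it by $\cE(w,\Gamma)$. If $(c_\gamma)$ is a corresponding unit eigenvector, then by the spectral theorem
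\begin{equation}\label{e:eigen}
q_w(d)\ge\cE(w,\Gamma)\Bigl|\sum_{\gamma\in\Gamma}d_\gamma\bar c_\gamma\Bigr|^2\qquad\text{for all }d.
\end{equation}

\section{An example with four frequencies}\label{s:seed}

Let $D=\{0,1,2,4\}$. The six sums $a+b$ with $a,b\in D$, $a>b$, are the six different numbers $1,\ldots,6$. Put
\[
u_0(x,t)=\frac12\sum_{a\in D}e(ax+a^2t),\qquad\omega=0.01+0.64\,|u_0|^2 .
\]
Then $0.01\le\omega\le2.57$ and $|\partial_xu_0|\le7\pi<22$. Expanding the square, we get
\begin{equation}\label{e:omega}
\omega(x,t)=0.65+0.32\sum_{a>b}\cos\bigl(2\pi(a-b)(x+(a+b)t)\bigr).
\end{equation}
The function $|u_0|^2$ has mean $1$, and its twelve other nonzero Fourier coefficients are all equal to $1/4$. Hence $\int|u_0|^4=7/4$, and
\begin{equation}\label{e:seed}
\int_{\T^2}|u_0|^2\omega=1.13 .
\end{equation}

The wave $u_0$ profits from all six cosines in \eqref{e:omega}. A line can follow the crests of only one of them, so it collects at most $0.65+0.32=0.97$. It is important for us that this remains true if time is sampled with a rapidly oscillating density.

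\begin{lm}\label{l:seed}
Let $N>80$ be an integer, and let $h=h(t)\ge0$ be a continuous function with period $1/N$. Then
\[
\limsup_{|\ell|_t\to\infty}\La\omega h\Ra_\ell\le0.97\int_0^1h,
\]
uniformly in the position and the direction of $\ell$.
\end{lm}

\begin{proof}
Approximating $h$ by its Fej\'er means, we may assume that it is a nonnegative trigonometric polynomial with frequencies in $N\Z$. Note that $\La h\Ra_\ell\to\int_0^1h$.

Let $\ell$ lie on the line $x=x_0+pt$. On this line the cosine with indices $a>b$ has frequency $\nu_{ab}=(a-b)(p+a+b)$ in $t$. Call the pair \emph{resonant} if $\dist(\nu_{ab},N\Z)<1/8$.

There is at most one resonant pair. Indeed, for two different pairs the number
\[
(a'-b')\nu_{ab}-(a-b)\nu_{a'b'}=(a-b)(a'-b')(a+b-a'-b')
\]
is a nonzero integer of absolute value at most $80$. If both pairs were resonant, its distance to $N\Z$ would be less than $4/8+4/8=1$. This is impossible for $N>80$.

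The product of $h$ and a nonresonant cosine has only frequencies of absolute value at least $1/8$. So its average over $\ell$ is $O(1/|\ell|_t)$, with a constant depending only on $h$. The constant term in \eqref{e:omega} and the resonant cosine, if there is one, contribute at most $0.97\La h\Ra_\ell$.
\end{proof}

\section{Parabolic remodeling}\label{s:remodel}

We first list the properties of the weight that will be carried through the iteration.

\begin{df*}
A weight $w\ge1$ on $\T^2$, with horizontal mean $v=\overline w$, is \emph{$Q$-admissible} if for some $\rho>0$ the following conditions hold:
\begin{enumerate}
\item[(A1)] $\La w\Ra_\ell\le100$ whenever $|\ell|_t\ge\rho$;
\item[(A2)] $\La w\Ra_\ell\le500\La v\Ra_\ell$ whenever $|\ell|\ge\rho$;
\item[(A3)] $[v]_{A_1}\le Q$;
\item[(A4)] $[w]_{\Al1}\le10^6Q$.
\end{enumerate}
\end{df*}

We do not need any control of $\rho$, and it can always be increased. Averaging (A1) over horizontal translates of $\ell$, we see that (A1) holds for $v$ as well. In particular $\int_\T v\le100$.

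We say that $\Gamma\subset\Z$ has \emph{rank at most $k$} if there are integers $n_1,\ldots,n_k$ such that every element of $\Gamma$ has the form $\sum a_in_i$ with $a_i\in D$. In this case $N\Gamma+D$ has rank at most $k+1$, for any integer $N$. Put
\[
B_k=C_1k\log(10^5k),
\]
where $C_1$ is the constant from Lemma \ref{l:K}. One step of the construction is the following statement.

\begin{prop}\label{p:step}
Let $k\ge1$, $Q\ge100B_k$ and $0<\eta\le10^{-3}$. Let $w$ be $Q$-admissible, and let $\Gamma\neq\varnothing$ have rank at most $k$. Then there exist an integer $N>80$ and a $(1+\eta)Q$-admissible weight $\wt w$ such that
\[
\cE(\wt w,N\Gamma+D)\ge1.1\,\cE(w,\Gamma).
\]
\end{prop}

The proof occupies the next four subsections.

\subsection{The transform}
Let $n_1,\ldots,n_k$ be as in the definition of rank, and consider the set of ``good times''
\[
E=\bigl\{s\in\T:\ \dist(2n_is,\Z)\le(10^5k)^{-1}\text{ for }i=1,\ldots,k\bigr\}.
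\]
Then
\begin{equation}\label{e:good}
\dist(2\gamma s,\Z)\le4\cdot10^{-5}\qquad\text{for all }s\in E,\ \gamma\in\Gamma .
\end{equation}
Moreover, $|E|\ge(10^5k)^{-k}$. To see this, cut $\T^k$ into $(10^5k)^k$ equal cubes. The preimage of one of them under the map $s\mapsto(2n_is)_i$ has at least this measure. Subtracting one of its points from this preimage, we get a subset of $E$.

Let $K$ be the weight given by Lemma \ref{l:K} for $E$, so that $[K]_{A_1}\le B_k$. For a large integer $N$ set
\[
\Lambda(x,t)=(Nx,N^2t),\qquad w_N=w\circ\Lambda,\qquad v_N(t)=v(N^2t),\qquad\kappa(t)=K(Nt),
\]
where $v=\overline w$. The new weight is
\begin{equation}\label{e:new}
\wt w=1+\kappa\,(\omega\,w_N+0.01\,v_N).
\end{equation}
The term $\kappa\omega w_N$ produces the gain. The other two terms are there to keep the characteristic under control.

The cosines in \eqref{e:omega} have frequencies $1,\ldots,4$ in $x$, while $w_N$ has period $1/N$ in $x$. So for $N>4$ the horizontal mean of $\wt w$ is exactly
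\begin{equation}\label{e:newmean}
\wt v=1+0.66\,\kappa\,v_N .
\end{equation}
Comparing this with \eqref{e:new}, and using $v\ge1$, we get
\begin{equation}\label{e:compare}
1+0.66\,\kappa\le\wt v\le100\,\wt w .
\end{equation}

Fix a number $\rho$ for which $w$ satisfies (A1) and (A2), and such that $\rho\ge T(w,\eta)$, see Lemma \ref{l:flat}. For all sufficiently large $N$ the following conditions hold.
\begin{enumerate}
\item[(N1)] $N>80$ and $N^{1/2}\ge\rho$.
\item[(N2)] If $|\Lambda\ell|_t\le2\rho$, then $\max_\ell\kappa\le(1+\eta)\min_\ell\kappa$. If in addition $|\ell|_x\le2\rho N^{-1/2}$, then the same is true for $\omega\kappa$.
\item[(N3)] $\int_0^1\kappa\,v_N\,dt\le100(1+\eta)$.
\end{enumerate}
Condition (N2) holds because $Nt$ changes by at most $2\rho/N$ along such segments, and $K$ and $\omega$ are uniformly continuous and bounded below. Condition (N3) follows from \eqref{e:fast}.

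\subsection{Gaining energy}
Let $(c_\gamma)$ be the eigenvector from \eqref{e:eigen}. The numbers $N\gamma+a$ with $\gamma\in\Gamma$, $a\in D$ are distinct, so the wave
\[
u_N(x,t)=\frac12\sum_{\gamma\in\Gamma}\sum_{a\in D}c_\gamma\,e\bigl((N\gamma+a)x+(N\gamma+a)^2t\bigr)
\]
has a unit vector of coefficients. Expanding the square in the exponent, we find that $u_N(x,t)=U(x,t,Nt,Nx,N^2t)$, where
\[
U(x,t,s,y,r)=\sum_{\gamma\in\Gamma}c_\gamma\,u_0(x+2\gamma s,t)\,e(\gamma y+\gamma^2r).
\]
For fixed $x,t,s$ this is a wave in the variables $(y,r)$. Using first \eqref{e:fast} and then \eqref{e:eigen}, we obtain
\begin{align*}
\lim_{N\to\infty}\int_{\T^2}|u_N|^2\kappa\,\omega\,w_N
&=\int_{\T^5}|U|^2K(s)\,\omega(x,t)\,w(y,r)\\
&\ge\cE(w,\Gamma)\int_\T K(s)\,\|V_s\|_{L^2(\omega)}^2\,ds,
\end{align*}
where
\[
V_s(x,t)=\sum_{\gamma\in\Gamma}|c_\gamma|^2u_0(x+2\gamma s,t).
\]
If $s\in E$, then $|V_s-u_0|\le22\cdot4\cdot10^{-5}<10^{-3}$ by \eqref{e:good}. Since $\int\omega<1$, it follows from \eqref{e:seed} that
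\[
\|V_s\|_{L^2(\omega)}\ge\sqrt{1.13}-10^{-3}>1.062 .
\]
Now $\int_EK\ge0.99$ and $0.99\cdot1.062^2>1.11$, while $\wt w\ge\kappa\omega w_N$. Therefore
\[
\cE(\wt w,N\Gamma+D)\ge1.1\,\cE(w,\Gamma)
\]
for all large $N$. We fix one such $N$ that also satisfies (N1)--(N3). It remains to check that $\wt w$ is admissible.

\subsection{Controlling averages over long segments}
We begin with an estimate that will be used twice. Suppose that $|\Lambda\ell|_t\ge\rho$, and cut $\ell$ into equal pieces with $|\Lambda\ell_j|_t\in[\rho,2\rho]$. By (A1), the averages of $w_N$ and of $v_N$ over each piece are at most $100$. So (N2) and Lemma \ref{l:freeze} with $\Phi=\kappa$ give
\begin{equation}\label{e:long}
\La\kappa w_N\Ra_\ell,\ \La\kappa v_N\Ra_\ell\le100(1+\eta)\La\kappa\Ra_\ell\qquad\text{if }|\Lambda\ell|_t\ge\rho .
\end{equation}

\subsubsection{Condition (A1)}
This is the only place where no constant may be lost. We let $|\ell|_t\to\infty$, and all the $o(1)$ terms below are uniform in $\ell$. There are two cases.

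Suppose first that $|\ell|_x\le N^{3/2}|\ell|_t$. Cut $\ell$ into equal pieces with $|\Lambda\ell_j|_t\in[\rho,2\rho]$. Then $|\ell_j|_x\le2\rho N^{-1/2}$, so by (N2) we can use Lemma \ref{l:freeze} with $\Phi=\omega\kappa$. Together with (A1), and then Lemma \ref{l:seed} for $h=\kappa$, it gives
\[
\La\omega\kappa w_N\Ra_\ell\le100(1+\eta)\La\omega\kappa\Ra_\ell\le97(1+\eta)+o(1).
\]

Suppose now that $|\ell|_x>N^{3/2}|\ell|_t$. Cut $\ell$ into equal pieces with $|\Lambda\ell_j|_x\in[\rho,2\rho]$. We have
\[
|\Lambda\ell_j|_x\ge N^{1/2}|\Lambda\ell_j|_t\ge\rho\,|\Lambda\ell_j|_t ,
\]
so Lemma \ref{l:flat} gives $\La w_N\Ra_{\ell_j}\le(1+\eta)\La v_N\Ra_{\ell_j}$. Also $|\Lambda\ell_j|_t\le2\rho$ and $|\ell_j|_x\le2\rho/N$, so we can again freeze $\omega\kappa$. The function $h=\kappa v_N$ has period $1/N$. Applying Lemma \ref{l:seed} to it, and using (N3), we get
\[
\La\omega\kappa w_N\Ra_\ell\le(1+\eta)^2\La\omega\kappa v_N\Ra_\ell\le97(1+\eta)^3+o(1).
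\]

In both cases $0.01\La\kappa v_N\Ra_\ell\le1+\eta+o(1)$ by (N3). Hence
\[
\La\wt w\Ra_\ell\le1+98(1+\eta)^3+o(1)\le99.3+o(1),
\]
and $\wt w$ satisfies (A1) with a sufficiently large new value of $\rho$.

\subsubsection{Condition (A2)}
If $|\Lambda\ell|_t\ge\rho$, then the bound $\omega\le2.57$, together with \eqref{e:long} and \eqref{e:compare}, gives
\[
\La\wt w\Ra_\ell\le1+259\La\kappa\Ra_\ell\le500\La\wt v\Ra_\ell .
\]
Otherwise $|\ell|_t\le\rho N^{-2}\le1$. If such a segment has $|\ell|\ge T(\wt w,1)$, then Lemma \ref{l:flat} applies to it, and $\La\wt w\Ra_\ell\le2\La\wt v\Ra_\ell$. So (A2) also holds for $\wt w$ with a sufficiently large new value of $\rho$.

\subsection{Controlling the Muckenhoupt characteristics}
Let $\ell$ be an arbitrary segment, and let $z\in\ell$. In this subsection $\rho$ still denotes the number fixed for the old weight $w$.

\subsubsection{Condition (A3)}
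If $|\Lambda\ell|_t\le\rho$, then by (N2) and (A3)
\[
\La\kappa v_N\Ra_\ell\le(1+\eta)\kappa(z)\La v_N\Ra_\ell\le(1+\eta)Q\,\kappa(z)v_N(z).
\]
If $|\Lambda\ell|_t\ge\rho$, then we use \eqref{e:long} and the inequalities $[K]_{A_1}\le B_k$, $v\ge1$ and $100B_k\le Q$:
\[
\La\kappa v_N\Ra_\ell\le100(1+\eta)B_k\,\kappa(z)\le(1+\eta)Q\,\kappa(z)v_N(z).
\]
By \eqref{e:newmean}, it follows that $[\wt v]_{A_1}\le(1+\eta)Q$. Note that the characteristics of $K$ and of $v$ do not multiply, since each segment feels only one of them.

\subsubsection{Condition (A4)}
If $|\Lambda\ell|\le\rho$, then both parts of (N2) apply to $\ell$. So (A3) and (A4) for $w$ give
\begin{align*}
\La\wt w\Ra_\ell&\le1+(1+\eta)\kappa(z)\bigl(10^6Q\,\omega(z)w_N(z)+0.01\,Q\,v_N(z)\bigr)\\
&\le10^6(1+\eta)Q\,\wt w(z).
\end{align*}

If $|\Lambda\ell|\ge\rho$, cut $\ell$ into equal pieces with $|\Lambda\ell_j|\in[\rho,2\rho]$. By (A2) and Lemma \ref{l:freeze} with $\Phi=\kappa$, we have $\La\kappa w_N\Ra_\ell\le500(1+\eta)\La\kappa v_N\Ra_\ell$. Since $\omega\le2.57$, this gives
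\[
\La\wt w\Ra_\ell\le1+1287\La\kappa v_N\Ra_\ell\le2000\La\wt v\Ra_\ell .
\]
Now we use the estimate of $[\wt v]_{A_1}$ just proved, and then \eqref{e:compare}:
\[
\La\wt w\Ra_\ell\le2000(1+\eta)Q\,\wt v(z)\le2\cdot10^5(1+\eta)Q\,\wt w(z).
\]
Thus $\wt w$ is $(1+\eta)Q$-admissible, and Proposition \ref{p:step} is proved. \qed

\subsection{The iteration}

\begin{thm}\label{t:waves}
For every $k\ge2$ there exist a set $\Gamma\subset\Z$ with $4^k$ elements and a weight $w\ge1$ on $\T^2$ satisfying \textup{(A1)}, such that
\[
[w]_{\Al1}\lesssim k\log k,\qquad\cE(w,\Gamma)\ge1.1^k .
\]
\end{thm}

\begin{proof}
The weight $w\equiv1$ is $100B_k$-admissible, and $\cE(1,\{0\})=1$. Starting from this pair, apply Proposition \ref{p:step} $k$ times with $\eta=(1000k)^{-1}$. This is possible, because after $j$ steps the set of frequencies has rank at most $j$. Each step multiplies the number of frequencies by $4$. Since $(1+\eta)^k\le2$, the final weight is $200B_k$-admissible.
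\end{proof}

\section{The case of the periodic parabola}\label{s:parabola}

Let $P$ be the orthogonal projection in $L^2(\T^2)$ onto the closed span of the exponentials $e(mx+lt)$ with $l\ge m^2$. Let $P_+$ be the Riesz projection in $L^2(\T)$ onto the nonnegative frequencies. For every wave $u$ and every $g\in L^2(\T)$ we have
\begin{equation}\label{e:riesz}
P\bigl(u(x,t)g(t)\bigr)=u(x,t)\,(P_+g)(t).
\end{equation}
So $P$ can move a wave from times where the weight is trivial to times where the wave has large energy.

\begin{prop}\label{p:model}
For every $k\ge2$ there exist a weight $W$ on $\T^2$ and a nonzero trigonometric polynomial $f$ such that
\[
[W]_{\Al1}\lesssim k\log k,\qquad\|Pf\|_{L^2(W)}\gtrsim1.1^{k/2}\|f\|_{L^2(W)} .
\]
Moreover, the first coordinate $m$ takes at most $4^k$ values on the spectrum of $f$.
\end{prop}

\begin{proof}
Fix, independently of $k$, a smooth function $g$ on $\T$ that is supported in $[0,1/2]$ and has nonzero mean. Then $P_+g$ is a smooth nonzero function in the Hardy space. It cannot vanish on an arc, so
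\[
c_0:=\int_{0.6}^{0.9}|P_+g|^2>0 .
\]

Take $w$ and $\Gamma$ from Theorem \ref{t:waves}, and let $\rho$ be as in (A1). Let $u$ be a wave with frequencies in $\Gamma$ and a unit vector of coefficients, such that $\int|u|^2w\ge1.1^k$. Choose a weight $\chi\le1$ on $\T$ that equals $1/\max w$ on $[0,1/2]$ and equals $1$ on $[0.6,0.9]$. With $\Lambda(x,t)=(Nx,N^2t)$ and a new large integer $N$, put
\[
W=1+\chi(t)\,(w\circ\Lambda),\qquad f=(u\circ\Lambda)\,g(t).
\]

Let $z\in\ell$. If $|\Lambda\ell|_t\ge\rho$, then $\La W\Ra_\ell\le101\le101\,W(z)$ by (A1). If $|\Lambda\ell|_t\le\rho$ and $N$ is large, then $\chi\le2\chi(z)$ on $\ell$, so $\La W\Ra_\ell\le2[w]_{\Al1}W(z)$. This proves the bound for $[W]_{\Al1}$.

On the support of $f$ we have $W\le2$, so $\|f\|_{L^2(W)}^2\le2\|g\|_2^2$. On the other hand, $u\circ\Lambda$ is a wave with frequencies in $N\Gamma$. So by \eqref{e:riesz} and \eqref{e:fast},
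\[
\liminf_{N\to\infty}\|Pf\|_{L^2(W)}^2\ge\int_\T\chi|P_+g|^2\cdot\int_{\T^2}|u|^2w\ge c_0\,1.1^k .
\]
We fix a large $N$, and then replace $g$ by a sufficiently long partial sum of its Fourier series.
\end{proof}

\section{The case of the ball and of other sets}\label{s:ball}

Throughout this section $W$ and $f$ are as in Proposition \ref{p:model}, and $\Sigma\subset\Z^2$ is the spectrum of $f$.

\subsection{Transference}
We use the standard argument going back to K.~de Leeuw \cite{dL}.

\begin{lm}\label{l:transfer}
Let $\zeta(m,l)=\zeta_0+m\mathbf a+l\mathbf b$, where $\zeta_0\in\R^n$ and the vectors $\mathbf a,\mathbf b\in\R^n$ are linearly independent. Suppose that for each $(m,l)\in\Sigma$, almost everywhere in some neighborhood of $\zeta(m,l)$, the function $\1_\Omega$ equals $1$ if $l\ge m^2$ and equals $0$ if $l<m^2$. Then there is a weight $w$ on $\R^n$ with
\[
[w]_{\Al1}\lesssim k\log k,\qquad\|S_\Omega\|_{L^2(w)}\gtrsim1.1^{k/2}.
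\]
\end{lm}

\begin{proof}
Let $\Pi y=(\mathbf a\cdot y,\mathbf b\cdot y)$ and $w=W\circ\Pi$. The bound for the characteristic follows from \eqref{e:affine}. Take a nonzero Schwartz function $\psi$ whose Fourier transform has compact support, and put
\[
f_r(y)=\psi(y/r)\,e(\zeta_0\cdot y)\,f(\Pi y).
\]
The Fourier transform of $f_r$ is supported within distance $O(1/r)$ of the finite set $\zeta(\Sigma)$. So for large $r$,
\[
S_\Omega f_r(y)=\psi(y/r)\,e(\zeta_0\cdot y)\,(Pf)(\Pi y).
\]
For every continuous $F$ on $\T^2$ we have
\[
\lim_{r\to\infty}r^{-n}\int_{\R^n}|\psi(y/r)|^2F(\Pi y)\,dy=\|\psi\|_2^2\int_{\T^2}F .
\]
For characters this is the Riemann--Lebesgue lemma, because $\mathbf a$ and $\mathbf b$ are independent. The general case follows by approximation. Taking $F=|Pf|^2W$ and $F=|f|^2W$, we conclude that $\|S_\Omega\|_{L^2(w)}\ge\|Pf\|_{L^2(W)}/\|f\|_{L^2(W)}$.
\end{proof}

\subsection{Sets with a curved point}

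\begin{proof}[Proof of Theorem \ref{t:curved}]
We use the coordinates from the definition of a curved point. Since the Hessian is not zero, there are $a'\in\R^{n-1}$ and a sign $\epsilon=\pm1$ such that $\varphi(sa')=\epsilon s^2+o(s^2)$ as $s\to0$. For small $\delta>0$ put
\[
\zeta(m,l)=\bigl(\delta m\,a',\ \epsilon\delta^2(l+\tfrac12)\bigr).
\]
At this point $\xi_n-\varphi(\xi')=\epsilon\delta^2(l+\frac12-m^2+o(1))$ as $\delta\to0$. The set $\Sigma$ is finite. So for small $\delta$, Lemma \ref{l:transfer} applies to $\Omega$ if $\epsilon=1$, and to its complement if $\epsilon=-1$. The norms of these two multipliers differ by at most $1$. In either case we get a weight with
\[
[w]_{\Al1}\le Ck\log k,\qquad\|S_\Omega\|_{L^2(w)}\ge c\cdot1.1^{k/2}-1 .
\]
It remains to take $k=\lfloor c'Q/\log Q\rfloor$ with a small absolute constant $c'$.
\end{proof}

\subsection{Spherical partial sums}

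\begin{proof}[Proof of Theorem \ref{t:main}]
The ball has a curved point, so only the statement about $\T^n$ is left. Let $A$ be an even positive integer such that $l^2<A^2/2$ for all $(m,l)\in\Sigma$, and let $R_0=A^2/2$. Put
\[
w(y)=W(Ay_1,-y_2),\qquad F(y)=e(R_0y_2)\,f(Ay_1,-y_2).
\]
The frequencies of $F$ are the points $(Am,R_0-l,0,\ldots,0)$ with $(m,l)\in\Sigma$. The squared length of such a point is
\[
R_0^2+A^2(m^2-l)+l^2 .
\]
This is less than $R^2:=R_0^2+A^2/2$ if $l\ge m^2$, and greater than $R^2$ otherwise. Hence the spherical partial sum of $F$ of radius $R$ equals $e(R_0y_2)(Pf)(Ay_1,-y_2)$.

The map $y\mapsto(Ay_1,-y_2)$ carries the Haar measure of $\T^n$ to that of $\T^2$. So the conclusion follows from Proposition \ref{p:model} and \eqref{e:affine}, with the same choice of $k$.
\end{proof}

\subsection{Polygons}

\begin{proof}[Proof of Proposition \ref{p:polygon}]
Let $k\ge2$ be the largest integer with $4^k+2\le m$. Let $X$ be the set of first coordinates of the points of $\Sigma$. For large $T$, let $\Omega$ be the convex hull of the points $(\xi,\xi^2-\frac12)$ with $\xi\in X\cup\{-T,T\}$. This polygon has at most $4^k+2$ sides.

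A point $(\xi,l)\in\Sigma$ lies in the interior of $\Omega$ if $l\ge\xi^2$, and outside of $\Omega$ otherwise. So Lemma \ref{l:transfer} applies, with the identity map as $\zeta$. Finally, $1.1^{k/2}\gtrsim m^{1/30}$, because $1.1^{15}>4$.
\end{proof}

\section{Appendix}\label{s:appendix}

\subsection{Necessity of the $A_2$ condition on lines}
We prove \eqref{e:necessary}. Denote the supremum on its right side by $A$, and let $\theta$ be a unit vector. Translating a symbol conjugates the multiplier by a unimodular function. So the multiplier of the ball with center $R\theta$ and radius $R$ also has norm at most $A$ in $L^2(w)$.

As $R\to\infty$, these multipliers converge strongly to the multiplier of the half-space $\{\xi\cdot\theta>0\}$. The latter acts as the Riesz projection on every line parallel to $\theta$. We test it on functions supported in thin tubes around one such line, and use the continuity of $w$. This shows that the Riesz projection on this line has norm at most $A$ with respect to the restriction of $w$. The classical one-dimensional estimate $[w]_{A_2}^{1/2}\lesssim\|H\|_{L^2(w)}$ now gives \eqref{e:necessary}.

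\subsection{Semialgebraic sets}
We prove Corollary \ref{c:dichotomy}. By Petermichl's theorem \cite{Pet} on each line and Fubini's theorem, the multiplier of a half-space has norm $O([w]_{\Al2})$ in $L^2(w)$. The multiplier of a polyhedral set is a finite sum of finite products of such operators, so it satisfies a polynomial bound. In view of Theorem \ref{t:curved}, it remains to show that a semialgebraic set without curved points is polyhedral.

We use the stratification theorem \cite[Section 9.1]{BCR}. It gives a finite partition of $\R^n$ into connected real-analytic submanifolds, called strata, such that $\Omega$ is a union of strata, and the frontier of each stratum is a union of strata of lower dimension.

A stratum of dimension $n-1$ splits a small neighborhood of any of its points into two sides. Each side lies either in $\Omega$ or in its complement. Call the stratum \emph{essential} if at some of its points exactly one side lies in $\Omega$. Since there are no curved points, the second fundamental form vanishes near such a point. By analyticity, every essential stratum is then contained in a hyperplane.

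Let $U$ be an open cell cut out by these finitely many hyperplanes, and let $Z$ be the union of the strata of dimension at most $n-2$. The set $U\setminus Z$ is connected, and $\1_\Omega$ is almost everywhere constant near each of its points. So $\1_\Omega$ is almost everywhere constant in $U$, which means that $\Omega$ is polyhedral. \qed

\end{document}
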